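\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate,microtype}
\usepackage[top=2.7cm,bottom=2.7cm,left=2cm,right=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{question}[Theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CI}[1]{(\mathrm{CI}_{#1})}
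\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title[Finitely many obstructions for ideals of power sums]
{Finitely many obstructions to regular sequences\\ and prime ideals of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\normalsize
Any $r$ power sums of distinct degrees in $\C[x_1,\ldots,x_n]$ form a regular sequence if $r\leq\lceil n/2\rceil$, by a theorem of Conca, Singh and Soundararajan. Beyond this bound the answer depends on the degrees. We prove that for $r\leq\lceil 2n/3\rceil$ there are only two obstructions. Either more than $\lceil n/2\rceil$ of the degrees have the same $2$-adic valuation, or the set of degrees contains a multiple of one of finitely many sets, which depend only on $n$. For every $n\geq3$ this range is the largest possible. We prove similar theorems for the height of the ideal and for the properties of being radical, prime and normal. We also obtain a finiteness theorem for extending an arbitrary regular sequence of power sums. The finite lists are not made explicit. The proofs use the Ax--Schanuel theorem to deform the degrees, and an induction over the coordinate hyperplanes.
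\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\C[x_1,\ldots,x_n]$, and write $p_a=x_1^a+\cdots+x_n^a$ for the power sum of degree $a$. Given a set $A$ of $r\leq n$ positive integers, put $I_A=(p_a:a\in A)$. We call $A$ \emph{regular} if these power sums form a regular sequence, that is, if $\hgt I_A=r$. This paper is about two problems: to describe the regular sets, and to describe the regular sets for which $I_A$ is prime.

The first problem was posed for $r=n$ by Conca, Krattenthaler and Watanabe \cite{CKW}, who proved that consecutive degrees are regular and made conjectures for $n=3$ and $n=4$. For work on the case $r=n$ see \cite{Abedelfatah,Chen,CSS}. Kumar and Martino \cite{KM} took up the case $r<n$ and the question of primality. Both problems, together with the questions when $S/I_A$ is reduced, normal or factorial, are stated for all $r$ and $n$ by Conca, Singh and Soundararajan \cite[Question~2.1]{CSS}.

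The main general result is \cite[Theorem~2.3]{CSS}. It says that $A$ is regular if $n\geq2r-1$, and that $S/I_A$ is reduced if $n\geq 2r$, a normal domain if $n\geq2r+1$, and factorial if $n\geq2r+3$. Analogues over finite fields are in \cite{GGPPP}. With fewer variables, the published results concern small $n$ or special degrees. Kumar \cite{Kumar} settled the sets $\{d,2d,\ldots,md,c\}$ with $m\leq n-2$. In four variables he also settled the triples $\{d,kd,c\}$ with $k\leq5$ and the primality of $(p_d,p_{kd})$.

Two kinds of failure are visible in these papers. The first comes from parity. Every power sum of odd degree vanishes at the points $(z_1,-z_1,z_2,-z_2,\ldots)$, and other roots of unity do the same for the other $2$-adic valuations. So we put
\[
o(A)=\max_{v\geq0}\ \#\{a\in A:\nu_2(a)=v\}.
\]
A regular set has $o(A)\leq\lceil n/2\rceil$. The second kind comes from special identities. In four variables we have $p_5\in(p_1,p_2)$, and hence no set $\{d,2d,5d\}$ is regular. Kumar asks whether these two kinds account for all failures of three power sums in four variables \cite[\S4]{Kumar}. As $n$ grows, the special identities become numerous and varied; see Remarks~\ref{rem:semigroups} and~\ref{rem:seven}. So the natural question for general $n$ is whether they are finite in number, up to multiplying all degrees by a common factor.

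\subsection*{Main results}
Our first theorem answers this question for up to two thirds as many power sums as variables. We write $dB=\{db:b\in B\}$.

\begin{mainthm}\label{thm:A}
For every $n$ there is a finite collection $\cE_n$ of finite sets of positive integers with the following property. A set $A$ with $|A|\leq\lceil2n/3\rceil$ is regular if and only if
\begin{enumerate}[\rm(a)]
\item $o(A)\leq\lceil n/2\rceil$, and
\item $A$ contains no set $dB$ with $d\geq1$ and $B\in\cE_n$.
\end{enumerate}
If $n\geq3$, no finite collection has this property with $\lceil2n/3\rceil+1$ in place of $\lceil2n/3\rceil$.
\end{mainthm}

The criterion is a case of Theorem~\ref{thm:reduction}, and the last sentence is proved in Remark~\ref{rem:sharp}. For a set that is not regular, Theorem~\ref{thm:height} gives a formula for $\hgt I_A$.

For $|A|\leq\lceil n/2\rceil$ there are no exceptions, by \cite[Theorem~2.3(1)]{CSS}. What is new is the range $\lceil n/2\rceil<|A|\leq\lceil2n/3\rceil$, with no restriction on the degrees. For example, four power sums in five variables whose degrees have greatest common divisor one and are not all odd form a regular sequence, with finitely many exceptions. The case $n=4$ gives a positive answer to Kumar's question outside the multiples of finitely many triples.

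For the other properties it is convenient to use a different formulation. We say that a set $B$ is \emph{$C$-bounded} if $\max B\leq C\cdot\gcd B$. The $C$-bounded sets are the multiples of finitely many sets.

\begin{mainthm}\label{thm:B}
For every $n$ there is a constant $C$ with the following property. Let $|A|\leq\lceil2n/3\rceil-2$ and $o(A)\leq\lceil n/2\rceil-2$.
\begin{enumerate}[\rm(a)]
\item The ideal $I_A$ is prime of height $|A|$ if and only if $I_B$ is prime of height $|B|$ for every $C$-bounded subset $B$ of $A$.
\item The ring $S/I_A$ is a normal domain of dimension $n-|A|$ if and only if $S/I_B$ is a normal domain of dimension $n-|B|$ for every $C$-bounded subset $B$ of $A$.
\end{enumerate}
\end{mainthm}

This too is contained in Theorem~\ref{thm:reduction}, which covers all of Serre's conditions $(R_q)$. Proposition~\ref{prop:kummer} describes how the primality of $I_{dB}$ depends on $d$, so (a) is again a finite criterion. If $o(A)\geq\lceil n/2\rceil$, then $I_A$ is never prime of height $|A|$ (Lemma~\ref{lem:basic}(c)). Thus $o(A)=\lceil n/2\rceil-1$ is the one value that we leave undecided.

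The last theorem needs no bound of the form $r\leq 2n/3$.

\begin{mainthm}\label{thm:C}
The collection $\cE_n$ and the constant $C$ can be chosen so that the following also holds.
\begin{enumerate}[\rm(a)]
\item Let $A'$ be regular in $n-2$ variables, and let $A=A'\cup\{c\}$. Then $A$ is regular in $n$ variables if and only if it contains no set $dB$ with $d\geq 1$ and $B\in\cE_n$.
\item Let $A$ be regular in $n-4$ variables. Then both equivalences of Theorem~\ref{thm:B} hold in $n$ variables.
\end{enumerate}
\end{mainthm}

For $A'=\{d,2d,\ldots,md\}$, part (a) is known in a precise form: the exceptional degrees are $c=dq$, where $q$ is a gap of a numerical semigroup \cite{Kumar}. Theorem~\ref{thm:C} shows that finiteness of the exceptions has nothing to do with arithmetic progressions.

We describe the method. Suppose that $Z$ is a large subvariety of the zero set along which the equations are not transversal. In an ultraproduct of such examples, the ratio of two degrees is either rational or transcendental. If a transcendental ratio matters, the Ax--Schanuel theorem lets us move the degrees in a continuous family. This produces a holomorphic function with a small critical locus that vanishes on a large submanifold. Comparing the two dimensions, we find that the coordinates of $Z$ satisfy at least $\dim Z$ independent monomial relations (Theorem~\ref{thm:inequality}). Monomial relations can be read off from the intersections of $Z$ with the coordinate hyperplanes. If $\dim Z>n/3$, an induction over these intersections shows that so many relations can only come from parity (Theorem~\ref{thm:dichotomy}).

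The use of Ax's theorem to bound exponents uniformly is due to Zilber \cite{Zilber} and to Bombieri, Masser and Zannier \cite{BMZ}. Unlikely intersections were applied to multiple roots of sparse polynomials in \cite{ASZ}, and a nonstandard view of sparse polynomials appears in \cite{FMZ}. Results of the first kind give a bounded linear relation among the exponents, or among monomials in them. Here we need to bound the ratios of the degrees themselves.

\section{Preliminaries}\label{sec:prelim}

This section sets up the notation, translates our questions into statements on dimensions, and records three general tools.

\subsection*{Notation and the Jacobian criterion}

\begin{remark}[Notation]\label{rem:notation}
\begin{enumerate}[\rm(a)]
\item The integer $n$ is fixed, $A$ is a set of $r$ positive integers with $1\leq r\leq n$, and $V_A\subseteq\C^n$ is the zero set of $I_A$. We put
\[
\Sigma_A=\{x\in V_A:\rank(x_j^a)_{a\in A,\,j\leq n}<r\},\qquad
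\Sigma'_A=\{x\in V_A:\rank(x_j^{a-1})_{a\in A,\,j\leq n}<r\}.
\]
Then $\Sigma'_A\subseteq\Sigma_A$, with equality if $1\notin A$. The empty set has dimension $-\infty$.
\item Let $\pi_d(x)=(x_1^d,\ldots,x_n^d)$. This map is finite and surjective, and $V_{dA}=\pi_d^{-1}(V_A)$ and $\Sigma_{dA}=\pi_d^{-1}(\Sigma_A)$. In particular, $dA$ is regular if and only if $A$ is regular.
\item A \emph{cone} is an irreducible closed subvariety $Z\subseteq\C^n$ that is stable under scalar multiplication. Its \emph{support} is the set $J$ of all $j$ such that $x_j$ is not identically zero on $Z$. We put $n(Z)=|J|$.
\item A \emph{monomial relation} of $Z$ is a vector $u\in\Z^J$ such that $\prod x_j^{u_j}$ is constant on $Z$. These vectors span a subspace $M(Z)\subseteq\C^J$, whose dimension we call $\mu(Z)$. Since $Z$ is a cone, $\sum u_j=0$ for all $u\in M(Z)$.
\end{enumerate}
\end{remark}

For an integer $q\geq-1$, we say that $A$ satisfies $\CI q$ if
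\[
\dim\Sigma'_A<n-r-q.
\]
A component of $V_A$ of dimension greater than $n-r$ lies in $\Sigma'_A$. So $\CI{-1}$ means that $A$ is regular. For $q\geq0$, the Jacobian criterion shows that $\CI q$ holds if and only if $A$ is regular and $S/I_A$ satisfies Serre's condition $(R_q)$. Thus, for a regular set, $\CI0$ means that $S/I_A$ is reduced, and $\CI1$ means that this graded ring is a normal domain \cite[Theorem~18.15]{DE}. The condition $\CI3$ implies that it is factorial \cite[Corollaire~XI.3.14]{SGA2}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm(a)]
\item We have $\dim\Sigma_A\leq r-1$.
\item Let $B\subseteq A$. If $A$ satisfies $\CI q$, so does $B$. If $I_A$ is prime of height $r$, then $I_B$ is prime of height $|B|$.
\item We have $\hgt I_A\leq\lceil n/2\rceil+r-o(A)$. If $n\geq3$ and $o(A)\geq\lceil n/2\rceil$, then $I_A$ is not a prime ideal of height $r$.
\end{enumerate}
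\end{lemma}

Parts (a) and (c) are essentially in \cite[\S2]{CSS}.

\begin{proof}
(a) The coordinates of a point of $\Sigma_A$ are roots of one nonzero polynomial $\sum_{a\in A}f_at^a$. Each point $[f]\in\mathbb P^{r-1}$ allows only finitely many $x$.

(b) The sets are defined by homogeneous equations, and $\Sigma'_B\cap V_A\subseteq\Sigma'_A$. Hence $\dim\Sigma'_A\geq\dim\Sigma'_B-|A\setminus B|$. For the second claim, let $f$ be a homogeneous nonzerodivisor of positive degree in a positively graded ring $R$, with $R/(f)$ a domain. The associated graded ring of $R$ with respect to $(f)$ is a polynomial ring over $R/(f)$, so $R$ is a domain.

(c) Let $O$ consist of the $a\in A$ with $\nu_2(a)=v$, where $v$ is chosen so that $|O|=o(A)$. Let $\zeta^{2^v}=-1$. Then $I_O$ lies in the ideal $\mathfrak p$ generated by the forms $x_{2j}-\zeta x_{2j-1}$ and, for odd $n$, by $x_n$. It has height $\lceil n/2\rceil$, which gives the inequality. If $I_A$ is prime of height $r$ and $|O|\geq\lceil n/2\rceil$, then $I_O=\mathfrak p$ by (b). But the linear forms in $I_O$ are multiples of $p_1$, so $n\leq 2$.
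\end{proof}

\subsection*{Three tools}

\begin{Theorem}[{Ax \cite[Theorem~3]{Ax}}]\label{thm:ax}
Let $\mathcal D$ be a set of derivations of a field of characteristic zero, and let $K$ be their common kernel. Let $y_1,\ldots,y_h$ and $z_1,\ldots,z_h\ne0$ be elements with $\partial y_i=\partial z_i/z_i$ for all $\partial\in\mathcal D$. Suppose that no nontrivial monomial $\prod z_i^{u_i}$ with $u\in\Z^h$ lies in $K$. Then
\[
\trdeg_KK(y_1,\ldots,y_h,z_1,\ldots,z_h)\geq h+\rank(\partial y_i)_{\partial\in\mathcal D,\,i\leq h}.
\]
\end{Theorem}

\begin{Theorem}[{Grothendieck \cite[Th\'eor\`eme~XIII.2.1]{SGA2}}]\label{thm:connected}
Let $R$ be a finitely generated, positively graded normal domain with $R_0=\C$. Let $g_1,\ldots,g_h$ be homogeneous of positive degrees, with $h\leq\dim R-2$. If their zero set in $\Spec R$ is reducible, then two of its irreducible components meet in dimension at least $\dim R-h-1$.
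\end{Theorem}

Here we apply the cited theorem to the completion of $R$ at the homogeneous maximal ideal, which is a domain because $R$ is normal.

The third tool is the familiar reason why a smooth hypersurface contains no large linear space. All dimensions in it are taken at the origin.

\begin{lemma}\label{lem:critical}
Let $\Phi$ be a holomorphic function near $0\in\C^h$ with $d\Phi(0)=0$. Suppose that $\Phi$ vanishes on a submanifold $U$ through $0$. Then the critical locus of $\Phi$ has dimension at least $2\dim U-h$.
\end{lemma}

\begin{proof}
Choose coordinates with $U=\{t_1=\cdots=t_e=0\}$, and write $\Phi=\sum_{i\leq e}t_ig_i$. Then $g_i(0)=0$. The $2e$ equations $t_i=g_i=0$ define a set of critical points that contains $0$.
\end{proof}

\section{Families of cones}\label{sec:families}

We will argue by contradiction, starting from an infinite sequence of counterexamples. In this section we introduce the language for such sequences. We then define transversal families, for which one bounded set of degrees is responsible for everything. We show that transversality can be tested on a smaller cone.

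\subsection*{Ultraproducts}

Fix a nonprincipal ultrafilter on $\N$. A statement holds for \emph{almost all} $s$ if the set of $s$ where it holds belongs to the ultrafilter. A quantity with finitely many possible values is constant for almost all $s$, and then we drop the index $s$. Let $K$ be the ultrapower of $\C$. It is an algebraically closed field of characteristic zero with the cardinality of the continuum. So it is isomorphic to $\C$ as an abstract field.

Let $A_s=\{a_{1s}<\cdots<a_{rs}\}$ be sets of positive integers, and let $a_i\in K$ be the element given by $(a_{is})_s$. The elements $a_i$ are distinct and nonzero. If $a_i/a_{i'}$ is algebraic over $\Q$, then $a_{is}/a_{i's}$ is a fixed rational number for almost all $s$. In this case we put $i$ and $i'$ in the same \emph{class}. For a class $B\subseteq\{1,\ldots,r\}$ we have
\[
B_s:=\{a_{is}:i\in B\}=d_sB_0\qquad\text{for almost all }s,
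\]
with a fixed set $B_0$ and positive integers $d_s$.

A \emph{family} $Z$ is a sequence of cones $Z_s\subseteq V_{A_s}$. It has a dimension $k$, a support $J$, and invariants $n(Z)$ and $\mu(Z)$. It is \emph{degenerate} if $Z_s\subseteq\Sigma_{A_s}$ for almost all $s$. Let $L\supseteq K$ be the ultraproduct of the function fields $\C(Z_s)$. Let $P_{ij}\in L$ be the element given by $(x_j^{a_{is}})_s$, and put
\[
P_i=(P_{ij})_{j\in J},\qquad F=K(P_{ij}:i\leq r,\ j\in J).
\]
Thus $F$ is finitely generated over $K$. The entries of each row $P_i$ are nonzero and have sum zero. The family is degenerate if and only if the rows are linearly dependent over $F$.

Bases of the derivations of the fields $\C(Z_s)$ over $\C$ give derivations $\partial_1,\ldots,\partial_k$ of $L$, with common kernel $K$. Put $\xi_{lj}=\partial_lx_j/x_j$ for $j\in J$. Then
\begin{equation}\label{eq:derivations}
\partial_lP_{ij}=a_i\xi_{lj}P_{ij},\qquad\rank(\xi_{lj})=k.
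\end{equation}

\subsection*{Transversal families}

Let $B$ be a class, and choose $b\in B$. For $v\in F^J$ define the K\"ahler differential
\[
\omega_B(v)=\sum_{j\in J}v_j\frac{dP_{bj}}{P_{bj}}\in\Omega_{F/K},
\]
and put $\tau_B=\trdeg_KK(P_b)$. Another choice of $b$ multiplies $\omega_B$ by a nonzero rational number and does not change $\tau_B$. In particular, $\omega_B(P_i)=0$ for $i\in B$. Since the characteristic is zero, linear independence of differentials is not affected when we enlarge the field. We use this without comment.

\begin{definition}
The family $Z$ is \emph{$B$-transversal} if the forms $\omega_B(P_i)$ with $i\notin B$ are linearly independent over $F$. It is \emph{transversal} if it is $B$-transversal for some class $B$.
\end{definition}

Informally, the points $\pi_{d_s}(x)$ with $x\in Z_s$ fill out a variety of dimension $\tau_B$, and the power sums outside $B$ cut this variety transversally.

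\begin{lemma}\label{lem:transversal}
Let $Z$ be $B$-transversal.
\begin{enumerate}[\rm(a)]
\item A linear relation over $L$ among $P_1,\ldots,P_r$ involves only the rows in $B$.
\item We have $\tau_B\geq k+r-|B|$.
\item Let $X$ stand for one of the symbols $V$, $\Sigma$, $\Sigma'$. If $Z_s\subseteq X_{A_s}$ for almost all $s$, then $Z_s\subseteq X_{B_s}$ and $\dim X_{B_s}\geq k+r-|B|$ for almost all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\omega_B$ to the relation.

(b) The forms $dP_{bj}/P_{bj}$ span a space of dimension $\tau_B$ over $L$. Evaluation on $\partial_1,\ldots,\partial_k$ maps it onto $L^k$, by \eqref{eq:derivations}. The $r-|B|$ independent forms $\omega_B(P_i)$ lie in the kernel, because $a_i\sum_jP_{ij}\xi_{lj}=\partial_l\sum_jP_{ij}=0$.

(c) The inclusion is clear for $V$, and it follows from (a) for $\Sigma$. A relation among the rows $(x_j^{a_{is}-1})_j$ is also a relation among the rows $(x_j^{a_{is}})_j$, so (a) gives the inclusion for $\Sigma'$ as well. By Remark~\ref{rem:notation}, $X_{B_s}=\pi_{d_s}^{-1}(Y)$ for almost all $s$, where $Y$ is one of the fixed sets $V_{B_0}$, $\Sigma_{B_0}$, $\Sigma'_{B_0}$. The point $y\in L^n$ given by $(\pi_{d_s}(x))_s$ satisfies the equations of $Y$, and $\trdeg_KK(y)=\tau_B$. So $\dim Y\geq\tau_B$, and we use (b).
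\end{proof}

The next lemma makes induction possible.

\begin{lemma}\label{lem:lifting}
Let $Z'$ and $Z$ be families with $Z'_s\subseteq Z_s$. If $Z'$ is $B$-transversal, then $Z$ is $B$-transversal.
\end{lemma}

\begin{proof}
We mark the data of $Z'$ with a prime. Choose valuation rings of the fields $\C(Z_s)$ that dominate the local rings along $Z'_s$. Their ultraproduct is a valuation ring $\mathcal O$ of $L$. It contains $K$ and all $P_{ij}$. Its residue field contains $F'$, and the residue of $P_{ij}$ is $P'_{ij}$ for $j\in J'$ and zero for $j\notin J'$.

Suppose that $\omega_B(v)=0$ for $v=\sum_{i\notin B}f_iP_i$, with $f_i\in F$ not all zero. After scaling, all $f_i$ lie in $\mathcal O$ and one of them is $1$. Take a resolution of $\Spec K[f_i,P_{ij}]$ on which $\prod_{j\in J}P_{bj}$ defines a divisor with simple normal crossings \cite{Hironaka}. Let $R$ be its local ring at the center of $\mathcal O$, and let $\kappa\supseteq F'$ be the residue field of $R$. There are regular parameters $t_1,\ldots,t_h$ of $R$ such that each $P_{bj}$ is a unit times a monomial in them.

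Let $w_1,\ldots,w_g\in R$ lift a transcendence basis of $\kappa$ over $K$. The forms $dt_l/t_l$ and $dw_l$ are a basis of a free $R$-submodule of $\Omega_{F/K}$, which contains $\Omega_{R/K}$ and all $dP_{bj}/P_{bj}$. Map this module to $\Omega_{\kappa/K}$ by $dt_l/t_l\mapsto0$ and $dw_l\mapsto d\bar w_l$, where a bar denotes a residue. On $\Omega_{R/K}$ this is the usual reduction map. Since $\bar v_j=0$ for $j\notin J'$, the equation $\omega_B(v)=0$ becomes $\sum_{i\notin B}\bar f_i\,\omega_B(P'_i)=0$. This contradicts the transversality of $Z'$.
\end{proof}

\subsection*{Boundary divisors}

Let $Z$ be a single cone of positive dimension, with support $J$. A \emph{boundary divisor} of $Z$ is an irreducible component $Z'$ of $Z\cap\{x_j=0\}$ for some $j\in J$. Each $j$ gives at least one. It is a cone of dimension $\dim Z-1$.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}[\rm(a)]
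\item If $n(Z')=n(Z)-1$ for all boundary divisors $Z'$, then $M(Z)=0$.
\item If $n(Z')\geq n(Z)-2$ for all boundary divisors $Z'$, then $M(Z)$ has a basis of vectors with pairwise disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate ring of the normalization of $Z$ is a positively graded domain, so its units are constants. Hence $M(Z)$ is defined by the equations $\sum_ju_j\operatorname{ord}_D(x_j)=0$, where $D$ runs over the prime divisors of the normalization. A nontrivial equation has $n(Z)-n(Z')$ terms, where $Z'$ is the image of $D$. This gives (a). In (b), join $j$ and $j'$ by an edge if they occur in the same equation. The system splits over the connected components of this graph, and on each component a solution is determined by one coordinate.
\end{proof}

\section{Families that are not transversal}\label{sec:nontransversal}

This section is the main part of the paper. We prove that a degenerate family that is not transversal satisfies many monomial relations. We then show that, in dimension greater than $n/3$, such a family is explained by parity.

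\subsection*{A lemma on exponential sums}

We write $\langle\ ,\ \rangle$ for the standard bilinear form. The use of Newton polytopes in the following proof goes back to Ritt's factorization theory \cite{Ritt}.

\begin{lemma}\label{lem:exponential}
Let $\alpha_i$, $i\in\cI$, be finitely many distinct nonzero vectors that span $\C^2$, and let $\cL\subseteq\C^{\cI}$ be a subspace. Assume the following.
\begin{enumerate}[\rm(i)]
\item If two of the $\alpha_i$ are proportional, then their ratio is rational.
\item If the $\alpha_i$ with $i\in\cI'$ lie on a complex affine line that misses $0$, then $\cL\to\C^{\cI'}$ is surjective.
\end{enumerate}
Then $0$ is an isolated common zero of the functions $g_\lambda(w)=\sum_i\lambda_i\bigl(e^{\langle\alpha_i,w\rangle}-1\bigr)$, $\lambda\in\cL$.
\end{lemma}

\begin{proof}
Suppose that all $g_\lambda$ vanish on an irreducible curve germ $\gamma$ through $0$.

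First let $\gamma$ lie in a line $\C v$. Choose a nonzero value $\beta$ among the $\langle\alpha_i,v\rangle$. The coefficient of $e^{\beta t}$ in $g_\lambda(tv)$ is the sum of the $\lambda_i$ with $\langle\alpha_i,v\rangle=\beta$. It vanishes for all $\lambda\in\cL$, which contradicts (ii).

So $\gamma$ lies in no line. Let $\Lambda\subseteq\C^2$ be the group generated by the $\alpha_i$; it is free of rank $h\geq2$. For $0\ne\alpha\in\Lambda$, the function $\langle\alpha,w\rangle$ is not constant on $\gamma$. These functions generate a field of transcendence degree at most two. By Theorem~\ref{thm:ax}, their exponentials generate a field of transcendence degree at least $h-1$. Hence the restriction map from the group ring $\C[\Lambda]$ to the functions on $\gamma$ has a prime kernel of height at most one. The kernel contains the $g_\lambda$, which are not all zero. So they have a common factor $G\in\C[\Lambda]$ that is not a monomial.

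In $\Hom(\Lambda,\R)$ consider the open set $\mathcal U$ of all $\theta$ with $\max_i\theta(\alpha_i)>0$. Its complement is a closed convex cone that contains no line. As $h\geq2$, the set $\mathcal U$ is connected and contains two opposite vectors. So it does not lie in the open normal cone of one vertex of the Newton polytope of $G$. Therefore it meets the normal cone of an edge. Choose $\theta$ in this intersection, so general that $\ker\theta\subseteq\Lambda$ has rank one. The sum of the terms of $G$ on which $\theta$ is maximal is not a monomial, and the same holds for every nonzero multiple of $G$.

Let $\cI'$ be the set of $i$ for which $\theta(\alpha_i)$ is maximal. These $\alpha_i$ lie on an affine line. No two of them are proportional, by (i) and because $\theta$ takes the same positive value on them. So we may take the line to miss $0$. By (ii), some $\lambda\in\cL$ has exactly one nonzero coordinate in $\cI'$. Then $\theta$ is maximal on only one term of $g_\lambda$, a contradiction.
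\end{proof}

\subsection*{The number of monomial relations}

Let $Z$ be a family. We call a set $O\subseteq\{1,\ldots,r\}$ \emph{mixed} if there are nonzero elements $f_i\in F$, $i\in O$, such that one of the following holds.
\begin{enumerate}[\rm(I)]
\item The set $O$ meets at least two classes, and $\sum_{i\in O}f_iP_i=0$.
\item There is a class $B$ such that $O_1=O\cap B$ and $O_2=O\setminus B$ are not empty, and
\[
\sum_{i\in O_1}f_iP_i=0,\qquad\omega_B\Bigl(\sum_{i\in O_2}f_iP_i\Bigr)=0.
\]
\end{enumerate}
These equations are linear over the infinite field $F$. So it is enough to find the $f_i$ in an extension of $F$.

A degenerate family that is not transversal has a mixed set. Indeed, take any nontrivial relation among the rows. Either it is of type (I), or it involves only one class $B$. In the second case the failure of $B$-transversality provides $O_2$.

A \emph{pair} is a set $\{j,j'\}\subseteq J$ of two indices such that $x_j/x_{j'}$ is constant on $Z_s$ for almost all $s$. Then $P_{ij}/P_{ij'}\in K$ for all $i$. The pair \emph{cancels} on $O$ if $P_{ij}+P_{ij'}=0$ for all $i\in O$.

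\begin{Theorem}\label{thm:inequality}
Let $Z$ be a family of dimension $k\geq1$ with a mixed set $O$. Suppose that we are given $m\geq0$ disjoint pairs, none of which cancels on $O$. Then
\[
\mu(Z)\geq k+\frac m2.
\]
\end{Theorem}

\begin{proof}
Let $N\subseteq K^J$ be the ultraproduct of the spaces $M(Z_s)^\perp$, and put $\rho=\dim N=n(Z)-\mu(Z)$. For $c\in K^r$, let $c\otimes N$ be the space of the matrices $(c_i\ell_j)$ with $\ell\in N$. We write $a=(a_1,\ldots,a_r)$. There are seven steps. Steps~1 to~5 apply to both types of mixed sets.

\emph{Step 1. The consequence of Ax's theorem.}
Let $X$ be the $K$-subvariety of the torus of $r\times J$ matrices that has generic point $(P_{ij})$. Its function field is $F$. Let $H$ be the smallest translate of a subtorus that contains $X$. We write tangent vectors in logarithmic coordinates. Then the tangent space $\fh$ of $H$ is orthogonal to the integer matrices $u$ with $\prod P_{ij}^{u_{ij}}\in K$, and it is defined by these conditions. In particular, $\fh$ is defined over $\Q$. For such a matrix $u$, the vector $(\sum_iu_{ij}a_{is})_j$ lies in $M(Z_s)$ for almost all $s$. Hence $a\otimes N\subseteq\fh$.

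Let $\ft$ be the tangent space of $X$ at the generic point. We claim that, over $F$,
\begin{equation}\label{eq:ax}
\ft+a\otimes N=\fh\qquad\text{and}\qquad\dim H-\dim X\leq\rho-k.
\end{equation}
The space $\mathcal D=\ft\cap(a\otimes N)$ consists of the $K$-derivations $\partial$ of $F$ with $\partial P_{ij}=a_i\xi_jP_{ij}$ for some $\xi=\xi(\partial)\in N\otimes F$. By \eqref{eq:derivations}, $\mathcal D\otimes_FL$ contains the restrictions of $\partial_1,\ldots,\partial_k$. So $k'=\dim\mathcal D\geq k$, and the common kernel of $\mathcal D$ in $F$ is $K$.

Adjoin to $F$ a generic point $z$ of $N$, that is, $\rho$ indeterminates. Extend each $\partial\in\mathcal D$ by $\partial z=\xi(\partial)$, so that $\partial(a_iz_j)=\partial P_{ij}/P_{ij}$. The new common kernel contains $K$ and meets $F$ in $K$. Choose $\dim H$ of the $P_{ij}$ that are multiplicatively independent modulo $K^*$. The field $F$ is algebraic over the field that they generate over $K$, so the rank in Theorem~\ref{thm:ax} is $k'$. That theorem gives
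\[
\dim H+k'\leq\trdeg_KF(z)=\dim X+\rho.
\]
Since $\dim(\ft+a\otimes N)=\dim X+\rho-k'$, this proves \eqref{eq:ax}.

\emph{Step 2. A general point.}
From now on we use only $X$, $a$ and $N$, and we identify $K$ with $\C$ by an abstract isomorphism. So the $a_i$ become complex numbers, and $a_i/a_{i'}$ is transcendental if $i$ and $i'$ lie in different classes. Fix a general point $Q=(Q_{ij})\in X(\C)$. It is a smooth point, \eqref{eq:ax} holds there, and all $f_i(Q)$ are defined and nonzero. For $i\in O$ put $v_i=f_i(Q)Q_i\in(\C^*)^J$. With $y_{ij}$ as the coordinates of the torus, the polynomial $\Psi_i=f_i(Q)\sum_jy_{ij}$ vanishes on $X$ and has logarithmic gradient $v_i$ at $Q$.

In type (I) put $\cI=O$. In type (II) choose $b\in B$, put $\cI=O_2\cup\{0\}$ and $v_0=-\sum_{i\in O_2}v_i$, and let the row index $0$ be a second name for $b$. By the condition on $\omega_B$ and generic smoothness, $v_0$ is a conormal vector at the smooth point $Q_b$ to the closure of the projection of $X$ to row $b$. So there is a Laurent polynomial $\Psi_0$ in the variables of row $b$ that vanishes on $X$ and has logarithmic gradient $v_0$ at $Q$. In both types,
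\begin{equation}\label{eq:sum}
\sum_{i\in\cI}v_i=0.
\end{equation}

\emph{Step 3. Moving the degrees.}
Let $\cT$ be the smallest closed subvariety of $(\C^*)^r\times\operatorname{Gr}(\rho,\C^J)$ that is defined over $\overline\Q$ and contains $(a,N)$. It is irreducible. Every closed condition over $\Q$ that holds at $(a,N)$ holds at each point $(c,N')\in\cT$. Thus $c\otimes N'\subseteq\fh$, and $\ell_j=\ell_{j'}$ for all $\ell\in N'$ and all pairs $\{j,j'\}$. The function $c_i/c_{i'}$ is constant on $\cT$ if and only if $i$ and $i'$ lie in the same class.

Define
\begin{align*}
\cL&=\Bigl\{\lambda\in\C^{\cI}:\sum_i\lambda_i\langle v_i,\eta_i\rangle=0\text{ for all }\eta\in\fh\Bigr\},\\
\cL(c,N')&=\Bigl\{\lambda\in\C^{\cI}:\sum_i\lambda_ic_iv_i\perp N'\Bigr\},
\end{align*}
where $\eta_i$ is row $i$ of $\eta$. We have $\cL\subseteq\cL(c,N')$ on all of $\cT$. Each form $\langle v_i,\eta_i\rangle$ vanishes on the tangent space of $X$ at $Q$. So \eqref{eq:ax} gives $\cL=\cL(a,N)$. The dimension of $\cL(c,N')$ is upper semicontinuous, and therefore $\cL=\cL(c,N')$ on a dense open subset of $\cT$. But $(1/c_i)_i\in\cL(c,N')$ by \eqref{eq:sum}. We conclude that
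\begin{equation}\label{eq:reciprocals}
(1/c_i)_{i\in\cI}\in\cL\qquad\text{for all }(c,N')\in\cT.
\end{equation}
In particular, a general element of $\cL$ has no zero coordinate.

\emph{Step 4. A second set of degrees.}
Consider the functions $c_i/c_{i'}$ and $(c_i-c_{i'})/(c_{i''}-c_{i'})$ on $\cT$. Fix a point $(a',N')\in\cT$ with distinct $a'_i$ at which each of them that is not constant differs from its value at $(a,N)$. Put
\[
\alpha_i=(a_i,a'_i)\in\C^2.
\]
Two of these vectors are proportional exactly when their indices lie in the same class. So condition (i) of Lemma~\ref{lem:exponential} holds.

We check condition (ii) for subsets $\cI'\subseteq\cI\setminus\{0\}$. By \eqref{eq:reciprocals} it is enough to show that the functions $1/c_i$, $i\in\cI'$, are linearly independent on $\cT$. This is clear if $|\cI'|=1$. Otherwise choose $i',i''\in\cI'$ distinct, and write $\alpha_i=\alpha_{i'}+t_i(\alpha_{i''}-\alpha_{i'})$ with distinct $t_i\in\C$. By the choice of $a'$, the function $(c_i-c_{i'})/(c_{i''}-c_{i'})$ is the constant $t_i$. Hence
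\[
c_i=(c_{i''}-c_{i'})(g+t_i),\qquad\text{where }g=\frac{c_{i'}}{c_{i''}-c_{i'}}.
\]
The line misses $0$, so $\alpha_{i'}$ and $\alpha_{i''}$ are not proportional and $g$ is not constant. Thus the functions $1/(g+t_i)$ are linearly independent, as required.

\emph{Step 5. A large submanifold.}
Let $W$ be the space of all $w=(w_j)\in(\C^2)^J$ with $w_j=w_{j'}$ for the $m$ given pairs. Let $W_0\subseteq W$ consist of the points $w_j=(\ell_j,\ell'_j)$ with $\ell\in N$ and $\ell'\in N'$. Then $\dim W=2n(Z)-2m$ and $\dim W_0=2\rho$. The map
\[
E(w)=\bigl(Q_{ij}\,e^{\langle\alpha_i,w_j\rangle}\bigr)_{i,j}
\]
sends $W_0$ into $H$. By \eqref{eq:ax}, this restriction is transversal to $X$ at $0$. So $U=W_0\cap E^{-1}(X)$ is a manifold near $0$, and
\[
\dim U\geq2\rho-(\rho-k)=\rho+k.
\]
For $\lambda\in\cL$, let $\Phi_\lambda$ be the function on $W$ that we get from $\sum_{i\in\cI}\lambda_i\Psi_i\circ E$ by subtracting its linear part at $0$. That linear part vanishes on $W_0$, by the definition of $\cL$. So $\Phi_\lambda$ vanishes on $U$, and $d\Phi_\lambda(0)=0$.

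In the next two steps we find a function with these two properties whose critical locus has dimension at most $m$ at $0$. Lemma~\ref{lem:critical} then gives
\[
m\geq2(\rho+k)-(2n(Z)-2m),
\]
which is the assertion of the theorem. We call $j\in J$ \emph{single} if it is in none of the $m$ pairs.

\emph{Step 6. Type \textup{(I)}.}
Here $\Phi_\lambda(w)=\sum_j\phi_{\lambda j}(w_j)$, with
\[
\phi_{\lambda j}(w)=\sum_{i\in O}\lambda_iv_{ij}\bigl(e^{\langle\alpha_i,w\rangle}-1-\langle\alpha_i,w\rangle\bigr)\qquad(w\in\C^2).
\]
The critical locus is a product, with one factor for each single index and one for each pair. Let $\lambda$ be general. For a pair, $\phi_{\lambda j}+\phi_{\lambda j'}$ is not constant, because the pair does not cancel. So its factor has dimension at most one.

Let $j$ be single. The derivative of $\phi_{\lambda j}$ in the first variable is $\sum_i\lambda_iv_{ij}a_i(e^{\langle\alpha_i,w\rangle}-1)$. The numbers $v_{ij}a_i$ are nonzero, and the $\alpha_i$ span $\C^2$ since $O$ meets two classes. By Lemma~\ref{lem:exponential}, no curve through $0$ is critical for all $\lambda\in\cL$. By Sard's theorem, for $\lambda$ outside a set of measure zero, each critical point on $\{\phi_{\lambda j}=0\}$ is a common zero of all the functions $\phi_{\lambda' j}$, $\lambda'\in\cL$. A critical curve through $0$ lies in $\{\phi_{\lambda j}=0\}$, so it must be one of the finitely many branches at $0$ of this common zero set. Each branch is critical only for $\lambda$ in a proper subspace. Hence $0$ is an isolated critical point of $\phi_{\lambda j}$ for general $\lambda$, and $\Phi_\lambda$ is the required function.

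\emph{Step 7. Type \textup{(II)}.}
Choose linear coordinates $(\sigma,t)$ on $\C^2$ with $\sigma=\langle\alpha_b,w\rangle$, and write $\langle\alpha_i,w\rangle=\gamma_i\sigma+\beta_it$. For $i\in O_1$ we have $\beta_i=0$, and the $\gamma_i$ are distinct and nonzero. For $i\in O_2$ we have $\beta_i\ne0$. The function
\[
\Theta=\sum_{i\in O_1}\gamma_i^{-1}\Psi_i\circ E
\]
vanishes on $U$, and $d\Theta(0)=0$ because $\sum_{i\in O_1}v_i=0$. Note that $\Theta$ and $\Psi_0\circ E$ depend only on the coordinates $\sigma_j$. For a single index $j$ we get
\[
\frac{\partial\Theta}{\partial\sigma_j}=\sum_{i\in O_1}v_{ij}e^{\gamma_i\sigma_j},\qquad
\frac{\partial\Phi_\lambda}{\partial t_j}=\sum_{i\in O_2}\lambda_iv_{ij}\beta_i\bigl(e^{\gamma_i\sigma_j+\beta_it_j}-1\bigr).
\]
For a pair the same formulas hold with $v_{ij}+v_{ij'}$ in place of $v_{ij}$.

Let $\lambda$ be general. For a pair, at least one of the two functions is not identically zero, since the pair does not cancel. For a single index, the first function vanishes near $0$ only on $\sigma_j=0$. On this line, the coefficient of $e^{\beta t_j}$ in the second function is $\beta\sum_{\beta_i=\beta}\lambda_iv_{ij}$. It is nonzero for each value $\beta$ that occurs, by condition (ii) in Step~4. So the two functions have an isolated common zero.

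For $\varepsilon\in\C$, let $\mathcal K_\varepsilon\subseteq W$ be the set where all $\sigma$-derivatives of $\Theta+\varepsilon\Phi_\lambda$ and all $t$-derivatives of $\Phi_\lambda$ vanish. It contains $0$. We have shown that $\mathcal K_0$ has dimension at most $m$ at $0$. By upper semicontinuity of the fiber dimension, the same holds for small $\varepsilon\ne0$. For such $\varepsilon$, the set $\mathcal K_\varepsilon$ is the critical locus of $\Theta+\varepsilon\Phi_\lambda$, and this is the required function.
\end{proof}

\subsection*{Descent to the boundary}

We draw two conclusions from Theorem~\ref{thm:inequality}. The first holds in every dimension.

\begin{Prop}\label{prop:descent}
Let $Z$ be a degenerate family of dimension $k\geq1$ that is not transversal. Then there is a degenerate family $Z'$ of dimension $k-1$ that is not transversal and has $n(Z')\leq n(Z)-2$.
\end{Prop}

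\begin{proof}
By Theorem~\ref{thm:inequality}, $\mu(Z)\geq1$. By Lemma~\ref{lem:boundary}(a), almost every $Z_s$ has a boundary divisor $Z'_s$ with $n(Z'_s)\leq n(Z)-2$. The family $Z'$ is degenerate, and it is not transversal by Lemma~\ref{lem:lifting}.
\end{proof}

\begin{Theorem}\label{thm:dichotomy}
Let $Z$ be a degenerate family of dimension $k>n(Z)/3$. If $Z$ is not transversal, then
\[
k+r-o(A_s)\leq\frac{n(Z)}2\qquad\text{for almost all }s.
\]
\end{Theorem}

\begin{proof}
We use induction on $n(Z)$.

\emph{Step 1. Reduction by boundary divisors.}
Suppose that almost every $Z_s$ has a boundary divisor $Z'_s$ with $n(Z'_s)\leq n(Z)-3$. The family $Z'$ is degenerate, it is not transversal by Lemma~\ref{lem:lifting}, and $k-1>n(Z')/3$. By induction, $k-1+r-o(A_s)\leq(n(Z)-3)/2$, and we are done.

Otherwise, by Lemma~\ref{lem:boundary}(b), the spaces $M(Z_s)$ have bases with disjoint supports. We may assume that these supports do not depend on $s$. The entries of a basis vector have sum zero. So each support has at least two elements, and a support with two elements is a pair. Fix a mixed set $O$. Suppose that $m_0$ of these pairs cancel on $O$, and that $m$ of them do not. Let $J_1$ be the set $J$ without the cancelling pairs, so that $n(Z)=|J_1|+2m_0$.

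\emph{Step 2. Removing the cancelling pairs.}
Let $Z^1_s$ be the closure of the image of $Z_s$ when we replace the coordinates outside $J_1$ by zero. Let $k_1$ be its dimension. We claim that
\begin{equation}\label{eq:third}
k_1\leq|J_1|/3.
\end{equation}
We may assume that $J_1\ne\emptyset$. The power sums with indices in $O$ vanish on $Z^1_s$, so $Z^1$ is a family for these degrees. The set $O$ is still mixed for it. Indeed, relations among the rows restrict to $J_1$. In type (II), take $b\in O_1$. A cancelling pair contributes nothing to $\omega_B(P_i)$ for $i\in O_2$, because $P_{ij}+P_{ij'}=0$ and $dP_{bj}/P_{bj}=dP_{bj'}/P_{bj'}$.

The space $M(Z^1_s)$ is spanned by the basis vectors with support in $J_1$. Apart from the $m$ pairs, these supports have at least three elements. Theorem~\ref{thm:inequality} gives
\[
k_1+\frac m2\leq\mu(Z^1)\leq m+\frac{|J_1|-2m}3,
\]
and \eqref{eq:third} follows. Since $k>n(Z)/3$, we obtain $k-k_1>2m_0/3$. In particular $m_0\geq1$.

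\emph{Step 3. The other degrees.}
Fix an index $s$ for which all of the above holds. On $Z_s$, the cancelling pairs have the form $(z_l,\zeta_lz_l)$ with constants $\zeta_l$, for $1\leq l\leq m_0$. There is a degree $a_0\in A_s$ with $\zeta_l^{a_0}=-1$ for all $l$. Let $A'$ be the set of $a\in A_s$ with $\nu_2(a)\ne\nu_2(a_0)$. Then $|A'|\geq r-o(A_s)$, and $\zeta_l^a\ne-1$ for all $a\in A'$ and all $l$.

Let $U$ be the fiber of $Z_s\to Z^1_s$ near a general point $z$. It is a manifold of dimension $k-k_1$ in the space $\C^{m_0}$ with coordinates $z_l$. The polynomials
\[
g_a=\sum_{l=1}^{m_0}(1+\zeta_l^a)z_l^a\qquad(a\in A')
\]
are constant on $U$. A nontrivial linear combination of them is a sum of nonconstant polynomials, one in each variable. So it has only finitely many critical points. Since $\dim U>m_0/2$, Lemma~\ref{lem:critical} shows that $z$ is not one of them. Hence the differentials $dg_a(z)$ are linearly independent, and $k-k_1\leq m_0-|A'|$. With \eqref{eq:third} we get
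\[
k+r-o(A_s)\leq k+|A'|\leq m_0+\frac{|J_1|}3\leq\frac{n(Z)}2.\qedhere
\]
\end{proof}

\section{Regular sequences and prime ideals}\label{sec:applications}

We now return to single sets of degrees and prove the theorems of the Introduction. After that we give examples of exceptional sets, show that the range of Theorem~\ref{thm:A} is sharp, and summarize the results in a table.

\subsection*{From classes to the whole set}

\begin{Prop}\label{prop:classes}
Let $(A_s)$ be a sequence of sets of size $r$, and let $q\geq-1$. Suppose that every degenerate family of dimension at least $n-r-q$ is transversal. Then the following statements hold, with hypotheses and conclusions understood for almost all $s$.
\begin{enumerate}[\rm(a)]
\item If $B_s$ satisfies $\CI q$ for every class $B$, then $A_s$ satisfies $\CI q$.
\item Let $q=1$ and $r\leq n-2$. If $I_{B_s}$ is prime of height $|B|$ for every class $B$, then $I_{A_s}$ is prime of height $r$.
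\end{enumerate}
\end{Prop}

\begin{proof}
(a) Otherwise the sets $\Sigma'_{A_s}$ have components $Z_s$ of dimension at least $n-r-q$. This family is $B$-transversal for some $B$. Lemma~\ref{lem:transversal}(c) gives $\dim\Sigma'_{B_s}\geq n-|B|-q$, a contradiction.

(b) By (a) with $q=0$, the ideal $I_{A_s}$ is radical of height $r$. It remains to show that $V_{A_s}$ is irreducible. The rings $S/I_{B_s}$ need not be normal, so we pass to a normalization.

\emph{Step 1. Where two components meet.}
Let $B$ be a class of maximal size. The ring $S/I_{B_0}$ embeds in $S/I_{B_s}$, so $I_{B_0}$ is prime too. Let $\widetilde V$ and $\widetilde V_s$ be the normalizations of $V=V_{B_0}$ and of $V_{B_s}$. Let $W_s\subseteq\widetilde V_s$ be the zero set of the power sums $p_a$ with $a\in A_s\setminus B_s$. It maps onto $V_{A_s}$.

Suppose that $W_s$ is reducible for almost all $s$. By Theorem~\ref{thm:connected}, the intersection of two of its components has a component $\widetilde Z_s$ of dimension at least $n-r-1$. Its image $Z_s\subseteq V_{A_s}$ is a cone. We get a contradiction by showing that $W_s$ is smooth at a general point of $\widetilde Z_s$. If the family $Z$ is not degenerate, this follows from the Jacobian criterion.

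\emph{Step 2. A fixed divisor.}
So let $Z$ be degenerate, and hence $B'$-transversal for some class $B'$. Lemmas~\ref{lem:transversal}(c) and~\ref{lem:basic}(a) give $n-|B'|-1\leq|B'|-1$. Thus $|B'|\geq n/2>r/2$, and $B'=B$. The point $y=(\pi_{d_s}(x))_s\in L^n$ lies on $\Sigma_{B_0}$ and has transcendence degree $\tau_B\geq\dim V-1$ over $K$. The variety $V$ is irreducible and symmetric, so it lies in no coordinate hyperplane. Since $I_{B_0}$ is prime of height $|B|$, it follows that $\Sigma_{B_0}\ne V$. Hence $y$ is a generic point over $K$ of a component $Y$ of $\Sigma_{B_0}$ that has codimension one in $V$.

Let $D\subseteq\widetilde V$ be the reduced inverse image of $Y$. There is a proper closed subset $Y'\subset Y$ such that the following holds at every point over $Y\setminus Y'$: the variety $\widetilde V$ is smooth, $D$ is a smooth divisor, $D\to Y$ is a local analytic isomorphism, and the zero set of $x_1\cdots x_n$ is locally contained in $D$. Since $y$ is generic, $\pi_{d_s}(Z_s)$ lies in $Y$ but not in $Y'$ for almost all $s$.

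\emph{Step 3. Smoothness.}
The finite map $\widetilde V_s\to\widetilde V$ induced by $\pi_{d_s}$ is unramified outside the zero set of $x_1\cdots x_n$. So, near a general point $z$ of $\widetilde Z_s$, it is a normal finite cover of a polydisc, branched at most along a coordinate hyperplane. Such a cover has the form $(t_1,t_2,\ldots)\mapsto(t_1^e,t_2,\ldots)$. Therefore $\widetilde V_s$ is smooth at $z$, and it contains a smooth divisor $D_s$ through $z$ that maps locally isomorphically to $Y$. On $D_s$ we have
\[
dp_a=\frac a{d_s}\sum_{j\in J}x_j^a\,\frac{dy_j}{y_j},\qquad y_j=x_j^{d_s}.
\]
By $B$-transversality, the forms $\sum_jP_{ij}\,dy_j/y_j$ with $i\notin B$ are independent in the cotangent space of $Y$ at $y$. This is a rank condition on a matrix of fixed size, made from the rows $P_i$ and the logarithmic gradients of fixed equations of $Y$. So it also holds at a general point of $Z_s$, for almost all $s$. Thus the differentials $dp_a(z)$ with $a\in A_s\setminus B_s$ are independent, and $W_s$ is smooth at $z$.
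\end{proof}

\subsection*{Reduction to bounded sets}

\begin{Theorem}\label{thm:reduction}
For every $n$ there is a constant $C$ with the following property. Let $q\geq-1$, and let $A$ be a set of $r$ positive integers that satisfies one of these conditions:
\begin{enumerate}[\rm(i)]
\item $r\leq\lceil2n/3\rceil-q-1$ and $o(A)\leq\lceil n/2\rceil-q-1$;
\item $q=-1$, and some subset of $A$ with $r-1$ elements is regular in $n-2$ variables;
\item $q\geq0$, and $A$ is regular in $n-2q-2$ variables.
\end{enumerate}
Then $A$ satisfies $\CI q$ if and only if all its $C$-bounded subsets do. If $q=1$, then moreover $I_A$ is prime of height $r$ if and only if $I_B$ is prime of height $|B|$ for all $C$-bounded subsets $B$.
\end{Theorem}

\begin{proof}
The properties pass to subsets by Lemma~\ref{lem:basic}(b). Suppose that no constant works for the converse, and let $A_s$ be a counterexample for $C=s$. Only finitely many values of $r$ and $q$ are possible. So we may assume that $r$, $q$, the condition (i), (ii) or (iii), and the property in question are the same for almost all $s$. For every class $B$, the set $B_s$ is $s$-bounded for almost all $s$, and so it has the property. In view of Proposition~\ref{prop:classes}, there must be a degenerate family $Z$ of dimension $k\geq n-r-q$ that is not transversal.

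In case (i) we have $k\geq\lfloor n/3\rfloor+1>n(Z)/3$. Theorem~\ref{thm:dichotomy} gives $o(A_s)\geq k+r-n/2\geq n/2-q$, which contradicts (i).

In case (ii), Proposition~\ref{prop:descent} gives cones in $V_{A_s}$ of dimension at least $n-r$, with at most $n-2$ nonzero coordinates. By (ii), such a cone has dimension at most $(n-2)-(r-1)=n-r-1$.

In case (iii) we have $k\geq q+2$, and we apply Proposition~\ref{prop:descent} exactly $q+1$ times. We get cones of dimension at least $n-r-2q-1$, with at most $n-2q-2$ nonzero coordinates. This contradicts (iii).
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
Let $\cE_n$ consist of the sets $B$ with $|B|\leq n$, $\gcd B=1$ and $\max B\leq C$ that are not regular, while all their proper subsets are regular. A set $A$ has a $C$-bounded subset that is not regular exactly when it contains some $dB$ with $B\in\cE_n$. Condition (a) of Theorem~\ref{thm:A} is necessary by Lemma~\ref{lem:basic}(c). So the criterion of Theorem~\ref{thm:A} is case (i) of Theorem~\ref{thm:reduction} with $q=-1$; for the sharpness see Remark~\ref{rem:sharp}. Theorem~\ref{thm:B} is case (i) with $q=1$. Theorem~\ref{thm:C} is case (ii), and case (iii) with $q=1$.
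\end{proof}

The same two obstructions determine the height.

\begin{Theorem}\label{thm:height}
For every $n$ there is a constant $C$ such that every set $A$ with $|A|\leq n$ and $\hgt I_A<2n/3$ satisfies
\[
\hgt I_A=\min\Bigl\{\lceil n/2\rceil+|A|-o(A),\ \ \min_B\bigl(\hgt I_B+|A\setminus B|\bigr)\Bigr\},
\]
where $B$ runs over the nonempty $C$-bounded subsets of $A$.
\end{Theorem}

\begin{proof}
The left side is at most the right side, by Lemma~\ref{lem:basic}(c) and Krull's height theorem. Suppose that it is smaller for a set $A_s$ and $C=s$, for every $s$. A subset with one element shows that the right side is at most $r$. So $\hgt I_{A_s}<r$, and components of $V_{A_s}$ of maximal dimension form a degenerate family, with $k=n-\hgt I_{A_s}>n/3$. If it is $B$-transversal, Lemma~\ref{lem:transversal}(c) gives $\hgt I_{B_s}+r-|B|\leq\hgt I_{A_s}$. If it is not transversal, Theorem~\ref{thm:dichotomy} gives $\lceil n/2\rceil+r-o(A_s)\leq\hgt I_{A_s}$. Both are contradictions.
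\end{proof}

The conditions $\CI q$ are the same for all sets $dB$ with $d\geq2$, by Remark~\ref{rem:notation}. Primality can depend on $d$ in a finer way. For example, in four variables $(p_d,p_{4d})$ is prime exactly for odd $d$ \cite{Kumar}. The Kummer argument of that paper shows that the dependence always has this form.

\begin{Prop}\label{prop:kummer}
Let $|B|\leq n-2$, and let $I_B$ be prime of height $|B|$. Then there is an integer $D_B\geq1$ such that $I_{dB}$ is prime if and only if $\gcd(d,D_B)=1$.
\end{Prop}

\begin{proof}
The space $M(V_B)$ is stable under permutations and lies in the irreducible representation $\sum u_j=0$. It is a proper subspace because $\dim V_B\geq2$, so it is zero. Hence $x_1,\ldots,x_n$ generate a subgroup of rank $n$ of the free abelian group $\C(V_B)^*/\C^*$. Let $D_B$ be its index in its saturation.

The ring $S/I_{dB}\cong(S/I_B)[z_1,\ldots,z_n]/(z_j^d-x_j:j\leq n)$ is free over $S/I_B$. So it is a domain if and only if its tensor product with $\C(V_B)$ is a field. By Kummer theory \cite[Chapter~VI, \S8]{Lang}, this means that no monomial $\prod x_j^{u_j}$ with $u\notin d\Z^n$ is a $d$th power in $\C(V_B)$. That is the case exactly when $\gcd(d,D_B)=1$.
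\end{proof}

\subsection*{Examples}

\begin{remark}[The range is sharp]\label{rem:sharp}
Let $n\geq3$ and $r=\lceil2n/3\rceil+1$. Take distinct primes $\ell_1,\ldots,\ell_r>3$, and put $A=\{2^i\ell_i:i\leq r\}$. No degree is divisible by $3$. So $V_A$ contains all points that consist of $\lfloor n/3\rfloor$ triples $(z,\omega z,\omega^2z)$ and zeros, where $\omega$ is a primitive cube root of unity. Since $\lfloor n/3\rfloor=n-r+1$, the set $A$ is not regular. But $o(A)=1$, and for large primes the only $C$-bounded subsets of $A$ have one element. Hence no finite collection can explain these failures.
\end{remark}

\begin{remark}[Numerical semigroups]\label{rem:semigroups}
We use the identity $\sum_ap_at^a/a=-\log\prod_j(1-x_jt)$. Let $\Gamma$ be a numerical semigroup. If $\prod_j(1-x_jt)$ involves only powers $t^i$ with $i\in\Gamma$, then $p_a(x)=0$ for all $a\notin\Gamma$. Such points form a set of dimension $|\Gamma\cap[1,n]|$; for semigroups generated by intervals compare \cite{Kumar}. For $n=5$, the semigroups $\langle3,5\rangle$ and $\langle4,5\rangle$ show that $\{1,2,4,7\}$ and all subsets of $\{1,2,3,6,7,11\}$ with four elements are not regular.

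Now let $n\geq6$ be even, and put $f=n+1$. For each integer $i$ with $f/3<i<f/2$ choose one of $i$ and $f-i$. Add $0$ and all integers at least $2f/3$ other than $f$. The result is a semigroup with $n/2$ elements in $[1,n]$ and $n/2+1$ gaps. So its set of gaps is not regular. This set contains $1$ and $2$, and its proper subsets are regular by \cite[Theorem~2.3(1)]{CSS}. Therefore it belongs to $\cE_n$, and $|\cE_n|\geq2^{n/6-1}$.
\end{remark}

\begin{remark}[An exception of another kind]\label{rem:seven}
Let $n=7$, and consider the three-dimensional set of points with
\[
\prod_{j=1}^7(1-x_jt)=(1-ut^3)(1-vt^4)-wt^6\qquad(u,v,w\in\C).
\]
The logarithm of the right side involves only exponents in $3\N$, in $4\N$ and in $6+\langle3,4\rangle$. So $p_1,p_2,p_5,p_7,p_{11}$ vanish on this set, and $\{1,2,5,7,11\}$ is not regular. Unlike the examples above, this failure is not forced by the degrees alone. The symmetric polynomials $e_1,e_2,e_5,e_7,e_3e_4^2$, where the $e_i$ are the elementary ones, have the same degrees and form a regular sequence.
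\end{remark}

\subsection*{Summary and a question}

Table~\ref{tab:summary} compares case (i) of Theorem~\ref{thm:reduction} with \cite[Theorem~2.3]{CSS} and its proof. In each row, the property includes that $\hgt I_A=r$.

\begin{table}[ht]
\centering
\caption{Properties of $S/I_A$ for $r$ power sums in $n$ variables}
\label{tab:summary}
\begin{tabular}{@{}lll@{}}
\hline
Property & Holds for all degrees if & Decided by bounded subsets if\\
\hline
complete intersection & $n\geq2r-1$ & $r\leq\lceil2n/3\rceil$, \ $o(A)\leq\lceil n/2\rceil$\\
reduced & $n\geq2r$ & $r\leq\lceil2n/3\rceil-1$, \ $o(A)\leq\lceil n/2\rceil-1$\\
domain; normal domain & $n\geq2r+1$ & $r\leq\lceil2n/3\rceil-2$, \ $o(A)\leq\lceil n/2\rceil-2$\\
$(R_3)$, hence factorial & $n\geq2r+3$ & $r\leq\lceil2n/3\rceil-4$, \ $o(A)\leq\lceil n/2\rceil-4$\\
\hline
\end{tabular}
\end{table}

Because it uses ultraproducts, our proof gives no value for $C$. In the examples of Remarks~\ref{rem:semigroups} and~\ref{rem:seven}, every degree is at most $2n+1$.

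\begin{question}
Can the collection $\cE_n$ in Theorem~\ref{thm:A} be chosen so that all its degrees are bounded by a linear function of $n$?
\end{question}

\end{document}
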